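\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\FBt}{\widetilde{\mathrm{FB}}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Om}{\overline{\Omega}{}}
\newcommand{\kh}{\widehat{k}}
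\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{F-blowups and essential divisors for F-rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, posed by Ch\'avez-Mart\'inez, Duarte and Yasuda, of whether essential divisors appear on F-blowups. For an F-rational variety $X$ of any dimension, we prove that a divisor over $X$ appears on the $e$-th F-blowup for all large $e$ as soon as some canonical form of $X$ does not vanish along it. If $X$ is also Gorenstein, then all crepant divisors appear, so the problem has a positive answer whenever $X$ has a crepant resolution. In the Gorenstein case we show moreover that the normalized F-blowup is smooth away from its non-crepant divisors. As a corollary, the F-blowups of an F-rational surface stabilize to the minimal resolution. The same method shows that for every finite group $G\subset\SL_d(\CC)$, the normalized $G$-Hilbert scheme has at least as many exceptional divisors as $G$ has junior conjugacy classes, with equality exactly when it is a crepant resolution.
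\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal variety in characteristic $p>0$. Its $e$-th \emph{F-blowup} $\FB_e(X)$, defined by Yasuda \cite{Yas12}, is the smallest modification of $X$ on which $F^e_*\cO_X$ becomes locally free modulo torsion. We write $\FBt_e(X)$ for its normalization. For a tame quotient singularity and $e\gg0$, the F-blowup is the $G$-Hilbert scheme \cite{Yas12,TY09}. It thus extends to arbitrary singularities the construction that underlies the McKay correspondence.

F-blowups may be singular, and even non-normal \cite{CMT07}. One can still hope that they contain the divisors which no resolution can avoid. We call an exceptional divisor over $X$ \emph{essential} if it appears as a prime divisor on every resolution of $X$ (see Remark \ref{rem:essential} for other conventions). Ch\'avez-Mart\'inez, Duarte and Yasuda proposed the following counterpart of the Nash problem on arcs.

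\begin{problem}[{\cite[Problem 1.1]{CDY}}]\label{prob:main}
Does every essential divisor over $X$ appear on $\FB_e(X)$ when $e$ is large?
\end{problem}

The answer is positive for F-regular surfaces \cite{Har12}, for simple elliptic singularities \cite{HSY13,Har15}, and for three-dimensional Gorenstein linearly reductive quotient singularities \cite{TY09,Yas12,LY}. In arbitrary dimension, the main result of \cite{CDY} gives a sufficient condition for a toric divisor over a toric variety to appear, and hence a positive answer for toric varieties with a toric crepant resolution. Later work has remained in the toric setting. The answer is positive for $\QQ$-factorial canonical toric threefolds \cite{CKY,Kai} and negative for some toric fourfolds \cite{CKY}. All of these results rely on an explicit description of the module $F^e_*\cO_X$, which is rarely available.

In this paper we give a criterion that needs no such description. Let $\omega_X$ be the canonical sheaf, viewed as a sheaf of rational differential forms of top degree, and let $\tau(\omega_X)\subset\omega_X$ be the parameter test submodule. Recall that $X$ is \emph{F-rational} if and only if it is Cohen--Macaulay and $\tau(\omega_X)=\omega_X$. F-rational varieties include normal toric varieties, tame quotient singularities, and the reductions modulo $p\gg0$ of any complex variety with rational singularities \cite{Har98,MS97}. For a divisor $E$ over $X$, we write $\ord_E\tau(\omega_X)$ for the least order of vanishing along $E$ of a form in $\tau(\omega_X)$. Our main theorem holds for every normal variety. The integer $e_0(X)$ in it is given explicitly in Definition \ref{def:e0}.

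\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $e\ge e_0(X)$.
\begin{enumerate}
\item For every divisor $E$ over $X$, the center of $E$ on $\FB_e(X)$ has codimension at most $\ord_E\tau(\omega_X)+1$. In particular, if some local section of $\tau(\omega_X)$ does not vanish along $E$, then $E$ appears on $\FB_e(X)$.
\item The variety $\FBt_e(X)$ is smooth at every point where its canonical sheaf is generated by a local section of $\tau(\omega_X)$.
\end{enumerate}
\end{thm}

For toric $X$, the last assertion of (1) is the main theorem of \cite{CDY}; see Example \ref{exa:toric}. When $X$ is Gorenstein and F-rational, $\ord_E\tau(\omega_X)$ is the discrepancy of $E$, and we get the following.

\begin{cor}[Corollaries \ref{cor:Gorenstein} and \ref{cor:essential}]
Let $X$ be a Gorenstein F-rational variety and let $e\ge e_0(X)$. Then every crepant divisor over $X$ appears on $\FB_e(X)$, and $\FBt_e(X)$ is smooth outside its non-crepant divisors. If $X$ has a crepant resolution, then Problem \ref{prob:main} has a positive answer for $X$.
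\end{cor}

For the reductions modulo $p\gg0$ of a complex variety with Gorenstein rational singularities, we have $e_0(X)=1$, so the first F-blowup suffices (Proposition \ref{prop:large-p}). In dimension two we can drop the Gorenstein assumption and determine the F-blowup completely.

\begin{cor}[Corollary \ref{cor:surface}]
If $X$ is an F-rational surface, then $\FB_e(X)$ is the minimal resolution of $X$ for every $e\ge e_0(X)$.
\end{cor}

Hara \cite{Har12} proved this for F-regular surfaces and $e\gg0$. Those surfaces are log terminal, whereas F-rational surfaces need not be log canonical. In neither corollary can ``F-rational'' be weakened to ``rational'' (Remark \ref{rem:sharp}).

The argument also works in characteristic zero for $G$-Hilbert schemes.

\begin{thm}[Theorem \ref{thm:GHilb}]\label{thm:intro-G}
Let $G\subset\SL_d(\CC)$ be a finite group. Let $\Ht$ be the normalization of $\Hilb^G(\CC^d)$, or of the coherent component of any fine moduli space of stable $G$-constellations. Then every crepant divisor over $\CC^d/G$ appears on $\Ht$. The number of exceptional prime divisors on $\Ht$ is at least the number of junior conjugacy classes of $G$, and equality holds if and only if $\Ht$ is a crepant resolution.
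\end{thm}

For $d\le3$ these moduli spaces are always crepant resolutions \cite{BKR01,CI04}. For the $G$-Hilbert scheme of an abelian group, the appearance of the crepant divisors follows from \cite{CDY}. Theorem \ref{thm:intro-G} places no restriction on $d$ or $G$, and it does not assume that a crepant resolution exists.

The proofs rest on one observation. The Cartier operator on top forms is a trace map in Hochschild homology. It is therefore given by a universal formula in the matrices of multiplication on $F^e_*\cO_X$, and the formula is valid in any basis over the function field. On the F-blowup there are local bases in which these matrices have regular entries. So each form in $\tau(\omega_X)$ can be written in terms of differentials of regular functions on $\FB_e(X)$, and it must vanish along every divisor that is contracted there.

\begin{rem}
The construction of traces of differential forms through Hochschild homology is due to Lipman \cite{Lip87}. The use of traces to produce forms on moduli spaces goes back to Mukai \cite{Muk84}; see \cite{BD21} for a general version. Our contribution is to deduce from such traces a bound on the Mather discrepancies of a flattening (Theorem \ref{thm:Mather}), and to apply it to Frobenius. For the Nash problem itself, a general sufficient condition covering crepant divisors was found by de Fernex and Docampo \cite{dFD16}, by a different method.
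\end{rem}

We work over an algebraically closed field $k$. It has characteristic $p>0$ whenever Frobenius is involved, and arbitrary characteristic otherwise.

Section \ref{sec:prelim} collects definitions and basic facts. Section \ref{sec:trace} defines the trace of a Hochschild cycle and gives the matrix formula for it. Section \ref{sec:fields} computes this trace for field extensions. Section \ref{sec:integral} proves the discrepancy bound and a smoothness criterion. Section \ref{sec:main} derives the results stated above. The Appendix treats noncommutative resolutions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Divisors and differential forms}

We fix a finitely generated field $K$ over $k$ of transcendence degree $d\ge1$. A \emph{model} is a variety with function field $K$, and $X$ always denotes a normal model. The normalization of a model $H$ is denoted by $\Ht$. Differentials are taken over $k$ unless another base is indicated. For $x_1,\dots,x_d\in K$, we abbreviate $dx_1\wedge\dots\wedge dx_d$ to $dx$.

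For a model $H$, let $\Om^d_H$ be the image of $\Omega^d_H$ in the constant sheaf $\Omega^d_K$. We use the same notation for domains. For a normal model $Y$, the canonical sheaf $\omega_Y\subset\Omega^d_K$ consists of the forms that are regular on the smooth locus. It contains $\Om^d_Y$.

A \emph{divisor over} $H$ is a prime divisor $E$ on a normal model $Y$ with a birational morphism $Y\to H$. Divisors with the same valuation ring $\cO_E\subset K$ are identified. The \emph{center} $c_H(E)$ is the closure of the image of $E$ in $H$. We say that $E$ \emph{appears on} $H$ if $c_H(E)$ has codimension one; equivalently, $E$ is a prime divisor on $\Ht$. Otherwise $E$ is \emph{exceptional} over $H$. If $H\to X$ is proper and birational, then the divisors over $H$ are the same as those over $X$.

Since $k$ is perfect, $\Omega_{\cO_E}$ is a free $\cO_E$-module of rank $d$. Writing a form $\omega\in\Omega^d_K$ as $u$ times a generator of $\Omega^d_{\cO_E}$, we put $\ord_E\omega:=\ord_E u$. For a nonzero coherent $\cO_H$-submodule $\cN\subset\Omega^d_K$, we define $\ord_E\cN$ as the minimum of $\ord_E$ on the stalk of $\cN$ at the generic point of $c_H(E)$. If $\omega_X$ is invertible, then $\ord_E\omega_X$ is the discrepancy of $E$, and $E$ is called \emph{crepant} when this number is zero.

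\begin{defn}[cf.\ \cite{dFEI08}]
The \emph{Mather discrepancy} of a divisor $E$ over $H$ is $\kh_E(H):=\ord_E\Om^d_H$. It is a non-negative integer.
\end{defn}

Let $B$ be the local ring of $H$ at the generic point of $c_H(E)$, and put
\[
D_E(H):=\sum_{b\in B}\cO_E\,db\ \subset\ \Omega_{\cO_E}.
\]
This $\cO_E$-module is free of rank $d$, because it is a submodule of a free module and it spans $\Omega_K$. If $\alpha_1,\dots,\alpha_d$ is a basis of it, then
\begin{equation}\label{eq:Mather}
\kh_E(H)=\ord_E(\alpha_1\wedge\dots\wedge\alpha_d).
\end{equation}
The next inequality is well known.

\begin{lem}\label{lem:codim}
We have $\codim_H c_H(E)\le\kh_E(H)+1$.
\end{lem}

\begin{proof}
By \eqref{eq:Mather}, $\kh_E(H)$ is the length of $\Omega_{\cO_E}/D_E(H)=\Omega_{\cO_E/B}$. This module surjects onto $\Omega_{k(E)/k(c_H(E))}$. The dimension of the latter is at least the transcendence degree of $k(E)$ over $k(c_H(E))$, which equals $\codim_H c_H(E)-1$.
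\end{proof}

\begin{rem}\label{rem:essential}
Our notion of essential divisor is the non-toric form of the one of Bouvier and Gonzalez-Sprinberg \cite{BGS95}, which is the notion adopted in \cite{CDY}. When $X$ is $\QQ$-factorial, the exceptional set of a resolution has pure codimension one. In that case our results also apply to essential divisors in the sense of Ishii and Koll\'ar \cite{IK03}. See \cite[Appendix]{CDY} for a comparison.
\end{rem}

\subsection{F-blowups}

Let $q=p^e$. We identify $F^e_*\cO_X$ with $\cO_X^{1/q}\subset K^{1/q}$. For a proper birational morphism $H\to X$, the pullback of this sheaf modulo torsion is the subsheaf $\cO_H\cdot\cO_X^{1/q}$ of $K^{1/q}$.

\begin{defn}[\cite{Yas12}]
The \emph{$e$-th F-blowup} $\FB_e(X)\to X$ is the universal proper birational morphism $H\to X$ such that $\cO_H\cdot\cO_X^{1/q}$ is a locally free $\cO_H$-module.
\end{defn}

Its formation commutes with restriction to open subsets of $X$.

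\subsection{The Cartier operator}

Let $x_1,\dots,x_d\in K$ satisfy $dx\ne0$. These elements form a separating transcendence basis and a $p$-basis of $K$. Hence every $f\in K$ has a unique expression $f=\sum_a f_a^q x^a$, where $a$ runs over $\{0,\dots,q-1\}^d$ and $f_a\in K$. The $e$-th iterate of the Cartier operator $C\colon\Omega^d_K\to\Omega^d_K$ is given by
\begin{equation}\label{eq:Cartier}
C^e(f\,dx)=f_{(q-1,\dots,q-1)}\,dx,
\end{equation}
for any such choice of the $x_i$. It is additive and satisfies $C^e(g^q\omega)=g\,C^e(\omega)$.

Suppose that $X=\Spec R$. Then $C(\omega_R)\subset\omega_R$. The \emph{parameter test submodule} $\tau(\omega_R)$ is the smallest nonzero $R$-submodule $N\subset\omega_R$ with $C(N)\subset N$. These modules glue to a coherent sheaf $\tau(\omega_X)$ on any normal $X$. The variety $X$ is F-rational if and only if it is Cohen--Macaulay and $\tau(\omega_X)=\omega_X$; see \cite{Smi97,ST12}.

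The following lemma is a form of the fact, due to Hochster and Huneke, that Jacobians are test elements. We include a direct proof.

\begin{lem}\label{lem:tau}
The $R$-modules $N_e:=C^e(\Om^d_R)$, $e\ge0$, form an ascending chain, and $N_e=\tau(\omega_R)$ for $e\gg0$.
\end{lem}

\begin{proof}
The group $N_0$ is generated by the forms $f\,dx$ with $f,x_1,\dots,x_d\in R$ and $dx\neq0$. Since
\[
f\,dx=C\bigl(f^p(x_1\cdots x_d)^{p-1}dx\bigr),
\]
we have $N_0\subset N_1$, and therefore $N_e\subset N_{e+1}$ for all $e$. As $\omega_R$ is Noetherian, the chain stabilizes at a nonzero module $N_\infty$ with $C(N_\infty)=N_\infty$.

Let $N\subset\omega_R$ be any nonzero submodule with $C(N)\subset N$. It remains to show that $N_0\subset N$, for then $N_\infty\subset N$. Take $x_1,\dots,x_d\in R$ with $dx\ne0$. There is a nonzero $g\in R$ with $g\,dx\in N$. Since $g$ is algebraic over $k(x_1,\dots,x_d)$, we may replace it by a multiple and assume that it is a nonzero polynomial $\sum_a c_ax^a$ with $c_a\in k$. Choose $a$ with $c_a\ne0$, and choose $q=p^e$ larger than the degree of $g$. By \eqref{eq:Cartier},
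\[
C^e\bigl(x_1^{q-1-a_1}\cdots x_d^{q-1-a_d}\,g\,dx\bigr)=c_a^{1/q}\,dx.
\]
Thus $dx\in N$.
\end{proof}

The modules $N_e$ commute with localization, so the following integer is well defined.

\begin{defn}\label{def:e0}
We let $e_0(X)$ be the least integer $e\ge1$ such that $C^e(\Om^d_R)=\tau(\omega_R)$ for every affine open subset $\Spec R\subset X$.
\end{defn}

\section{Traces of Hochschild cycles}\label{sec:trace}

Let $\Lambda$ be an associative unital $k$-algebra. Its Hochschild homology $\HH_*(\Lambda)$ is the homology of the complex with terms $\Lambda^{\otimes_k(m+1)}$ and differential
\begin{multline*}
b(a_0\otimes\dots\otimes a_m)=\sum_{i=0}^{m-1}(-1)^i a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_m\\
+(-1)^m a_ma_0\otimes a_1\otimes\dots\otimes a_{m-1}.
\end{multline*}
We use three standard facts. Each of them holds in every characteristic.
\begin{itemize}
\item[(H1)] If $A$ is commutative, there is a natural map $\varepsilon\colon\Omega^d_A\to\HH_d(A)$ which sends $a_0\,da_1\wedge\dots\wedge da_d$ to the class of
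\[
\sum_{s\in\mathfrak S_d}\sgn(s)\,a_0\otimes a_{s(1)}\otimes\dots\otimes a_{s(d)}.
\]
It is an isomorphism if $A$ is a localization of a smooth $k$-algebra, for instance a finitely generated field over $k$. This is the Hochschild--Kostant--Rosenberg theorem \cite[\S1.3 and Theorem 3.4.4]{Lod}.
\item[(H2)] The generalized trace
\[
A_0\otimes\dots\otimes A_m\longmapsto\sum_{i_0,\dots,i_m}(A_0)_{i_0i_1}\otimes(A_1)_{i_1i_2}\otimes\dots\otimes(A_m)_{i_mi_0}
\]
is a chain map, and it induces an isomorphism $\HH_*(\Mat_n(A))\to\HH_*(A)$ \cite[Theorem 1.2.4]{Lod}.
\item[(H3)] Inner automorphisms of an algebra act as the identity on its Hochschild homology \cite[\S4.1]{Lod}.
\end{itemize}

\begin{defn}
A \emph{representation of $\Lambda$ over $K$} is a $K$-vector space $V$ of finite dimension $n\ge1$ with a $k$-algebra homomorphism $\Lambda\to\End_K(V)$. Choosing a basis of $V$, we define $\Tr_V$ as the composite
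\[
\HH_d(\Lambda)\longrightarrow\HH_d(\Mat_n(K))\xrightarrow{\ \mathrm{(H2)}\ }\HH_d(K)\xrightarrow{\ \varepsilon^{-1}\ }\Omega^d_K.
\]
By (H3), it does not depend on the basis. We denote its image by $T(\Lambda,V)$.
\end{defn}

The usual formula for $\varepsilon^{-1}$ involves division by $d!$, which is not possible in small characteristic. We avoid it by working with tensors. Let $\Omega_K^{\otimes d}$ be the $d$-th tensor power of $\Omega_K$ over $K$, and define
\[
\alt\colon\Omega^d_K\to\Omega_K^{\otimes d},\qquad
\alpha_1\wedge\dots\wedge\alpha_d\mapsto\sum_{s\in\mathfrak S_d}\sgn(s)\,\alpha_{s(1)}\otimes\dots\otimes\alpha_{s(d)}.
\]
This map is injective in every characteristic. For $A_0,\dots,A_d\in\Mat_n(K)$, we write
\[
\tr(A_0\,dA_1\otimes\dots\otimes dA_d):=\sum_{i_0,\dots,i_d}(A_0)_{i_0i_1}\,d(A_1)_{i_1i_2}\otimes\dots\otimes d(A_d)_{i_di_0}\ \in\ \Omega_K^{\otimes d}.
\]

\begin{lem}\label{lem:formula}
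Let $z=\sum_j a_{j0}\otimes\dots\otimes a_{jd}$ be a Hochschild cycle of $\Lambda$. Fix any basis of $V$, and let $A_{ji}$ be the matrix of $a_{ji}$ in this basis. Then
\[
\alt(\Tr_V[z])=\sum_j\tr(A_{j0}\,dA_{j1}\otimes\dots\otimes dA_{jd}).
\]
\end{lem}

\begin{proof}
Define a $k$-linear map
\[
\pi\colon K^{\otimes_k(d+1)}\to\Omega_K^{\otimes d},\qquad c_0\otimes\dots\otimes c_d\mapsto c_0\,dc_1\otimes\dots\otimes dc_d.
\]
We claim that $\pi$ vanishes on boundaries. Given $c_0,\dots,c_{d+1}\in K$ and $1\le i\le d+1$, put
\[
t_i:=c_0c_i\,dc_1\otimes\dots\otimes\widehat{dc_i}\otimes\dots\otimes dc_{d+1}.
\]
By the Leibniz rule,
\[
\pi b(c_0\otimes\dots\otimes c_{d+1})=t_1+\sum_{i=1}^d(-1)^i(t_i+t_{i+1})+(-1)^{d+1}t_{d+1}=0.
\]
So $\pi$ induces a map on $\HH_d(K)$. The definitions give $\pi\circ\varepsilon=\alt$, that is, $\pi=\alt\circ\,\varepsilon^{-1}$ on $\HH_d(K)$. The lemma follows by applying this identity to the generalized trace of $\sum_jA_{j0}\otimes\dots\otimes A_{jd}$.
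\end{proof}

\section{Traces along field extensions}\label{sec:fields}

Let $L$ be a finite extension of $K$. Multiplication makes $V=L$ a representation of $L$ over $K$, and we put
\[
\Tr_{L/K}:=\Tr_V\circ\,\varepsilon\colon\Omega^d_L\to\Omega^d_K.
\]
This is the trace of differential forms as constructed in \cite{Lip87}. If $S$ is a $k$-subalgebra of $L$ with fraction field $L$, then the naturality of $\varepsilon$ gives
\begin{equation}\label{eq:inclusion}
\Tr_{L/K}(\Om^d_S)\subset T(S,L).
\end{equation}
We now compute $\Tr_{L/K}$ in the two cases that we need.

\begin{lem}\label{lem:separable}
For $f\in L$ and $\omega\in\Omega^d_K$, we have $\Tr_{L/K}(f\omega)=\tr_{L/K}(f)\,\omega$, where $\tr_{L/K}$ is the field trace.
\end{lem}

\begin{proof}
We may assume that $\omega=dx$ with $x_1,\dots,x_d\in K$. The $x_i$ act on $L$ by scalar matrices. Hence Lemma \ref{lem:formula} gives $\alt(\Tr_{L/K}(f\,dx))=\tr_{L/K}(f)\alt(dx)$.
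\end{proof}

\begin{lem}\label{lem:roots}
Let $l$ be a positive integer, and let $y_1,\dots,y_d\in L$ be elements with $x_i:=y_i^l\in K$. Suppose that the monomials $y^a$, $a\in\{0,\dots,l-1\}^d$, form a $K$-basis of $L$. Then for $f=\sum_ac_ay^a$ with $c_a\in K$, we have
\[
\Tr_{L/K}(f\,dy)=c_{(l-1,\dots,l-1)}\,dx.
\]
\end{lem}

\begin{proof}
Let $A$ and $Y_i$ be the matrices of $f$ and $y_i$ in the monomial basis. Every entry of $Y_i$ is $0$, $1$ or $x_i$. Thus $dY_i=P_i\,dx_i$, where $P_i$ is the matrix of the $K$-linear map
\[
y^a\longmapsto\begin{cases}y^a/y_i^{l-1}&(a_i=l-1),\\0&(a_i<l-1).\end{cases}
\]
The $P_i$ commute with each other. Their product $P$ sends $(y_1\cdots y_d)^{l-1}$ to $1$ and kills the other basis vectors. Therefore $\tr(AP)=c_{(l-1,\dots,l-1)}$. By Lemma \ref{lem:formula},
\begin{align*}
\alt(\Tr_{L/K}(f\,dy))&=\sum_{s\in\mathfrak S_d}\sgn(s)\tr(AP_{s(1)}\cdots P_{s(d)})\,dx_{s(1)}\otimes\dots\otimes dx_{s(d)}\\
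&=\tr(AP)\alt(dx).
\end{align*}
We conclude by the injectivity of $\alt$.
\end{proof}

\begin{cor}\label{cor:Frobenius}
Let $X=\Spec R$, $e\ge e_0(X)$ and $q=p^e$. Then $\tau(\omega_R)\subset T(R^{1/q},K^{1/q})$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:tau} and the choice of $e$, the group $\tau(\omega_R)$ is generated by the forms $C^e(f\,dx)$ with $f,x_1,\dots,x_d\in R$ and $dx\ne0$. Put $y_i:=x_i^{1/q}$. If $f=\sum_af_a^qx^a$, then $f^{1/q}=\sum_af_ay^a$. Comparing Lemma \ref{lem:roots} with \eqref{eq:Cartier}, we get
\[
C^e(f\,dx)=\Tr_{K^{1/q}/K}(f^{1/q}\,dy).
\]
Since $f^{1/q}$ and the $y_i$ lie in $R^{1/q}$, the corollary follows from \eqref{eq:inclusion}.
\end{proof}

\section{Integral representations}\label{sec:integral}

In the previous section we computed traces in bases adapted to the field extension. We now compute them in bases adapted to a model.

\begin{defn}
A representation $V$ of $\Lambda$ over $K$ is \emph{integral on} a model $H$ if, for every point $h\in H$, there is a $K$-basis of $V$ in which all elements of $\Lambda$ have matrices with entries in $\cO_{H,h}$.
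\end{defn}

This holds if $V$ is the generic fiber of a locally free sheaf on $H$ on which $\Lambda$ acts $\cO_H$-linearly.

\begin{thm}\label{thm:Mather}
Suppose that $V$ is integral on $H$, and let $0\ne\omega\in T(\Lambda,V)$. Then for every divisor $E$ over $H$,
\[
\codim_Hc_H(E)-1\ \le\ \kh_E(H)\ \le\ \ord_E\omega.
\]
\end{thm}

\begin{proof}
The first inequality is Lemma \ref{lem:codim}. Let $B$ be the local ring of $H$ at the generic point of $c_H(E)$. Choose a basis of $V$ in which $\Lambda$ acts by matrices over $B$. By Lemma \ref{lem:formula}, $\alt(\omega)$ is a sum of tensors $b_0\,db_1\otimes\dots\otimes db_d$ with all $b_i\in B$.

Let $\alpha_1,\dots,\alpha_d$ be an $\cO_E$-basis of $D_E(H)$. Each $db_i$ is an $\cO_E$-linear combination of the $\alpha_j$. Hence, in the $K$-basis $\{\alpha_{j_1}\otimes\dots\otimes\alpha_{j_d}\}$ of $\Omega_K^{\otimes d}$, all coefficients of $\alt(\omega)$ lie in $\cO_E$. Write $\omega=u\,\alpha_1\wedge\dots\wedge\alpha_d$ with $u\in K$. The coefficient of $\alpha_1\otimes\dots\otimes\alpha_d$ in $\alt(\omega)$ is $u$. So $u\in\cO_E$, and \eqref{eq:Mather} gives
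\[
\ord_E\omega=\ord_Eu+\kh_E(H)\ge\kh_E(H).\qedhere
\]
\end{proof}

Because the bound holds for all divisors over $H$, it also controls the singularities of $\Ht$.

\begin{thm}\label{thm:smooth}
Suppose that $V$ is integral on $H$, and let $\nu\colon\Ht\to H$ be the normalization. Let $y\in\Ht$ be a closed point at which $\omega_{\Ht}$ is generated by a form $\omega\in T(\Lambda,V)$. Then $\Ht$ is smooth at $y$, and $\nu$ is unramified at $y$.
\end{thm}

\begin{proof}
We may assume that $H$ is a closed subvariety of $\bA^m$. Let $U\subset\Ht$ be an affine neighborhood of $y$ with $\omega_U=\cO_U\,\omega$. The image of $\nu^*\Omega^d_H|_U$ in $\omega_U$ has the form $J\omega$ for a nonzero ideal $J\subset\cO_U$.

We claim that $J=\cO_U$. If not, the normalized blowup of $J$ contains a prime divisor $E$ with $\ord_EJ>0$. Then
\[
\kh_E(H)=\ord_EJ+\ord_E\omega>\ord_E\omega,
\]
which contradicts Theorem \ref{thm:Mather}.

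For a linear map $\lambda=(\lambda_1,\dots,\lambda_d)\colon\bA^m\to\bA^d$, write $d\lambda_1\wedge\dots\wedge d\lambda_d=j_\lambda\,\omega$ on $U$. The functions $j_\lambda$ generate $J$. By the claim, the condition $j_\lambda(y)\ne0$ defines a nonempty open set of linear maps. A general $\lambda$ is also finite on $H$, by Noether normalization. Fix $\lambda$ with both properties, and shrink $U$ so that $j_\lambda$ is a unit.

Now $\lambda\circ\nu\colon\Ht\to\bA^d$ is a finite surjective morphism from a normal variety to a smooth one. Its Jacobian does not vanish on the smooth locus of $U$, so it is \'etale in codimension one on $U$. By the Zariski--Nagata theorem on the purity of the branch locus, it is \'etale on $U$. Hence $\Ht$ is smooth at $y$. Since $\lambda\circ\nu$ is unramified at $y$, so is $\nu$.
\end{proof}

\begin{cor}\label{cor:crepant}
Let $X=\Spec R$ be a normal model with $\omega_X$ invertible, and let $H\to X$ be a proper birational morphism. Suppose that some representation $V$ of some algebra $\Lambda$ is integral on $H$ and satisfies $\omega_R\subset T(\Lambda,V)$. Then:
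\begin{enumerate}
\item Every crepant divisor over $X$ appears on $H$.
\item The variety $\Ht$ is smooth outside the union of its non-crepant prime divisors.
\item The number of exceptional prime divisors of $\Ht\to X$ is at least the number of exceptional crepant divisors over $X$. Equality holds if and only if $\Ht\to X$ is a crepant resolution.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $E$ is crepant, then some $\omega\in\omega_R$ has $\ord_E\omega=0$, and Theorem \ref{thm:Mather} applies.

(2) Let $y\in\Ht$ be a closed point lying on no non-crepant prime divisor. Choose $\omega\in\omega_R$ which generates $\omega_X$ at the image of $y$. Then $\omega$ has order zero along every prime divisor through $y$. Since $\Ht$ is normal, $\omega$ generates $\omega_{\Ht}$ at $y$, and Theorem \ref{thm:smooth} applies.

(3) The inequality follows from (1). Equality means that all prime divisors on $\Ht$ are crepant. By (2), this is the case exactly when $\Ht$ is a crepant resolution.
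\end{proof}

\section{Main results}\label{sec:main}

We first apply the results of the last section to F-blowups, and then to $G$-Hilbert schemes.

\begin{thm}\label{thm:main}
Let $X$ be a normal variety in characteristic $p>0$, and let $e\ge e_0(X)$.
\begin{enumerate}
\item For every divisor $E$ over $X$,
\[
\codim c_{\FB_e(X)}(E)-1\ \le\ \kh_E(\FB_e(X))\ \le\ \ord_E\tau(\omega_X).
\]
In particular, $E$ appears on $\FB_e(X)$ if $\ord_E\tau(\omega_X)=0$.
\item Let $y\in\FBt_e(X)$ be a closed point with image $x\in X$. If some element of $\tau(\omega_X)_x$ generates the canonical sheaf of $\FBt_e(X)$ at $y$, then $\FBt_e(X)$ is smooth at $y$, and $\FBt_e(X)\to\FB_e(X)$ is unramified at $y$.
\end{enumerate}
\end{thm}

\begin{proof}
Both assertions are local on $X$. So we may assume that $X=\Spec R$ and, in (2), that the given element lies in $\tau(\omega_R)$. Put $H=\FB_e(X)$ and $q=p^e$. The sheaf $\cO_H\cdot R^{1/q}$ is locally free, has generic fiber $K^{1/q}$, and is stable under multiplication by $R^{1/q}$. Thus the representation $K^{1/q}$ of $R^{1/q}$ is integral on $H$. By Corollary \ref{cor:Frobenius}, Theorems \ref{thm:Mather} and \ref{thm:smooth} apply to every nonzero form in $\tau(\omega_R)$. They give (1) and (2), respectively.
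\end{proof}

\begin{rem}
An exceptional divisor $E$ with $\ord_E\tau(\omega_X)=0$ is essential. Indeed, by the theorem, the sections of $\tau(\omega_X)$ have non-negative order along all divisors over $X$. They are therefore regular on any resolution $Y$. This gives $\kh_E(Y)\le\ord_E\tau(\omega_X)=0$, and $E$ appears on $Y$ by Lemma \ref{lem:codim}.
\end{rem}

\begin{cor}\label{cor:Gorenstein}
Let $X$ be Gorenstein and F-rational, and let $e\ge e_0(X)$. Then every crepant divisor over $X$ appears on $\FB_e(X)$, and $\FBt_e(X)$ is smooth outside its non-crepant prime divisors. In particular, if $\FBt_e(X)\to X$ is crepant, then it is a crepant resolution.
\end{cor}

\begin{proof}
We may assume that $X=\Spec R$. Since $\tau(\omega_R)=\omega_R$, the representation used in the proof of Theorem \ref{thm:main} satisfies the hypotheses of Corollary \ref{cor:crepant}.
\end{proof}

\begin{defn}
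We say that a resolution $Y\to X$ is \emph{weakly moderate} if $\ord_E\omega_X=0$ for every prime divisor $E$ on $Y$.
\end{defn}

Crepant resolutions of Gorenstein varieties are weakly moderate. So are the moderate toric resolutions of \cite{CDY}, by \cite[Lemma 6.4]{CDY} and the description of $\omega_X$ in Example \ref{exa:toric} below.

\begin{cor}\label{cor:essential}
Let $X$ be an F-rational variety with a weakly moderate resolution, and let $e\ge e_0(X)$. Then every essential divisor over $X$ appears on $\FB_e(X)$. This applies in particular if $X$ is Gorenstein and F-rational and has a crepant resolution.
\end{cor}

\begin{proof}
An essential divisor $E$ appears on the given resolution. Hence $\ord_E\tau(\omega_X)=\ord_E\omega_X=0$, and we apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The opposite question, whether only essential divisors appear, is raised in \cite[Problem 1.5]{CDY}. Let $X$ be Gorenstein and F-rational with a crepant resolution, and let $e\ge e_0(X)$. The essential divisors over $X$ are then the exceptional crepant ones. By Corollary \ref{cor:Gorenstein}, all exceptional divisors on $\FBt_e(X)$ are essential if and only if $\FBt_e(X)$ is itself a crepant resolution.
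\end{rem}

\begin{cor}\label{cor:surface}
Let $X$ be an F-rational surface, and let $e\ge e_0(X)$. Then $\FB_e(X)$ is the minimal resolution of $X$.
\end{cor}

\begin{proof}
We may assume that $X$ is affine. Let $Y\to X$ be the minimal resolution. By \cite{Smi97}, $X$ has rational singularities. Since $\omega_Y$ has non-negative degree on every exceptional curve, it is generated by global sections \cite[Theorem 12.1]{Lip69}. These sections belong to $\omega_X=\tau(\omega_X)$. By Theorem \ref{thm:main}, every exceptional curve of $Y$ appears on $\FB_e(X)$.

On the other hand, each F-blowup of a rational surface singularity is normal and is dominated by the minimal resolution \cite[Proposition 3.2]{HSY13}. So $Y\to\FB_e(X)$ is a proper birational morphism onto a normal surface which contracts no curve. It is therefore an isomorphism.
\end{proof}

We next discuss the size of $e_0(X)$.

\begin{example}
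Let $X=\{f=0\}\subset\bA^{d+1}$ be a normal hypersurface through the origin. Then $\Om^d_X=J\omega_X$, where $J$ is the Jacobian ideal. By Fedder's description of the Frobenius trace on a hypersurface \cite{Fed83}, the equality $C^e(\Om^d_X)=\omega_X$ holds near the origin if and only if
\[
f^{q-1}\frac{\partial f}{\partial x_i}\notin(x_0^q,\dots,x_d^q)\quad\text{for some }i,
\]
where $q=p^e$. For any such $e$, the conclusions of Corollary \ref{cor:Gorenstein} hold over a neighborhood of the origin.
\end{example}

\begin{prop}\label{prop:large-p}
Let $X_{\CC}$ be a complex variety with Gorenstein rational singularities, spread out over a finitely generated subring $A\subset\CC$. After replacing $A$ by a localization at one element, every geometric fiber $X$ over a closed point of $\Spec A$ is F-rational and has $e_0(X)=1$.
\end{prop}

\begin{proof}
We may assume that $X_\CC$ is affine with trivial canonical sheaf. Choose a nonzero function $c$ with $c\,\omega_{X_\CC}\subset\Om^d_{X_\CC}$. Since $X_\CC$ has canonical singularities, there is a rational number $t>0$ such that $(X_\CC,t\operatorname{div}c)$ is Kawamata log terminal.

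After localizing $A$, each fiber $X=\Spec R$ is normal and Gorenstein with trivial canonical sheaf, has characteristic $p\ge2/t$, and satisfies $c\,\omega_R\subset\Om^d_R$. By \cite{Tak04}, we may also assume that the pair $(X,t\operatorname{div}c)$ is strongly F-regular. Thus, for some $n\ge1$, an $R$-linear map $F^n_*R\to R$ sends $c^{\lceil t(p^n-1)\rceil}$ to $1$. Under an identification $\omega_R\cong R$, the operator $C^n$ generates $\Hom_R(F^n_*R,R)$ as an $F^n_*R$-module. Hence $C^n(c^{\lceil t(p^n-1)\rceil}\omega_R)=\omega_R$. Since $t(p^n-1)\ge p^{n-1}$, we obtain
\[
\omega_R\subset C^n(c^{p^{n-1}}\omega_R)=C\bigl(c\,C^{n-1}(\omega_R)\bigr)\subset C(c\,\omega_R)\subset C(\Om^d_R).
\]
The proposition now follows from Lemma \ref{lem:tau}.
\end{proof}

Let $G\subset\SL_d(k)$ be a finite group whose order is invertible in $k$, and let $X=\bA^d/G$. A \emph{$G$-constellation} is a $G$-equivariant coherent sheaf on $\bA^d$ whose space of sections is the regular representation. For a generic stability parameter $\theta$, the $\theta$-stable $G$-constellations have a fine moduli space which is projective over $X$; see \cite[\S2]{CI04}. Its \emph{coherent component} is the reduced irreducible component containing the free orbits. It is birational to $X$, and for a suitable $\theta$ it is $\Hilb^G(\bA^d)$.

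\begin{thm}\label{thm:GHilb}
Let $H$ be the coherent component for any generic $\theta$. Then assertions (1)--(3) of Corollary \ref{cor:crepant} hold for $H\to X=\bA^d/G$. In particular, if $k=\CC$, then the number of exceptional prime divisors on $\Ht$ is at least the number of junior conjugacy classes of $G$, with equality if and only if $\Ht$ is a crepant resolution.
\end{thm}

\begin{proof}
Let $S=k[x_1,\dots,x_d]$, let $R=S^G$, and let $L$ be the fraction field of $S$. The pushforward to $H$ of the universal family is a locally free sheaf with an $\cO_H$-linear action of $S$. Its generic fiber is the coordinate ring $L$ of the generic orbit. So the representation $L$ of $S$ is integral on $H$.

The quotient map $\bA^d\to X$ is \'etale in codimension one, and $\omega_R$ is freely generated by the invariant form $dx$. For $f\in R$, Lemma \ref{lem:separable} gives
\[
f\,dx=\Tr_{L/K}\bigl(|G|^{-1}f\,dx\bigr).
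\]
By \eqref{eq:inclusion}, $\omega_R\subset T(S,L)$, so Corollary \ref{cor:crepant} applies. Over $\CC$, the exceptional crepant divisors over $X$ are in bijection with the junior conjugacy classes of $G$, that is, the classes of age one. This is a theorem of Ito and Reid \cite{IR96}, valid for all $d$, and it gives the last assertion.
\end{proof}

\begin{example}\label{exa:toric}
We explain how to recover the main theorem of \cite{CDY}, using its notation. Let $X$ be the affine toric variety of a cone $\sigma\subset N_\RR$, in any characteristic. Let $\FB_{(l)}(X)$ be the universal flattening of $S=k[\sigma^\vee\cap(1/l)M]$. The fraction field $L$ of $S$ is a representation of $S$ which is integral on $\FB_{(l)}(X)$.

Choose a basis $m_1,\dots,m_d$ of $M$ contained in $\sigma^\vee$, and put $x_i=\chi^{m_i}$ and $y_i=\chi^{m_i/l}$. The module $\omega_X$ is spanned by the forms
\[
\omega_a=\chi^a\frac{dx}{x_1\cdots x_d},\qquad a\in(\sigma^\vee)^\circ\cap M.
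\]
The order of $\omega_a$ along the divisor $E_w$ of a primitive vector $w\in\sigma\cap N$ is $(a,w)-1$. For $l\gg0$ we have $la-\sum_im_i\in\sigma^\vee$, so that $f=\chi^a/(y_1\cdots y_d)$ lies in $S$. Lemma \ref{lem:roots} gives $\Tr_{L/K}(f\,dy)=\omega_a$. By Theorem \ref{thm:Mather}, the center of $E_w$ on $\FB_{(l)}(X)$ has codimension at most $(a,w)$. The case $(a,w)=1$ is \cite[Theorem 1.2]{CDY}.
\end{example}

\begin{rem}\label{rem:sharp}
The hypotheses of our corollaries cannot simply be dropped.
\begin{enumerate}
\item For the rational double point $z^2+x^2y+xy^2=0$ of type $D_4^0$ in characteristic two, only one of the four crepant curves appears on the F-blowups \cite{HS11,HSY13}. So Corollaries \ref{cor:Gorenstein}, \ref{cor:essential} and \ref{cor:surface} fail for rational singularities in general.
\item The minimal resolution of the tame quotient singularity $\frac18(1,3)$ has two exceptional curves, each of discrepancy $-1/2$. Blowing up their intersection gives a divisor of discrepancy zero, and it appears on no F-blowup. So ``Gorenstein'' cannot be replaced by ``$\QQ$-Gorenstein'' in Corollary \ref{cor:Gorenstein}.
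\item The toric fourfolds of \cite{CKY} show that Corollary \ref{cor:essential} fails for F-rational varieties without any assumption on their resolutions.
\end{enumerate}
On the other hand, the condition $\ord_E\tau(\omega_X)=0$ is not necessary for $E$ to appear. For instance, it fails for the essential divisors over terminal toric threefolds, which appear by \cite{CKY,Kai}. Those results are not consequences of ours.
\end{rem}

\appendix

\section{Noncommutative resolutions}

The algebra $\Lambda$ in Section \ref{sec:integral} need not be commutative. Let $X=\Spec R$ be a normal affine model, let $M$ be a nonzero finitely generated reflexive $R$-module, and put $\Lambda=\End_R(M)$ and $V=M\otimes_RK$. For noncommutative crepant resolutions, the following proposition is closely related to Van den Bergh duality \cite{VdB98}.

\begin{prop}\label{prop:NC}
If $\Lambda$ has global dimension at most $d$, then $T(\Lambda,V)=\omega_R$.
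\end{prop}

\begin{proof}
The algebra $\Gamma=\Lambda\otimes_k\Lambda^{\mathrm{op}}$ is a finite module over its central subalgebra $R\otimes_kR$. Hence it is Noetherian, and its simple modules are finite-dimensional over $k$. As $k$ is algebraically closed, they have the form $\Hom_k(S_1,S_2)$ for simple $\Lambda$-modules $S_1$ and $S_2$. By \cite[Chapter IX, \S4]{CE56},
\[
\Ext^{d+1}_\Gamma(\Lambda,\Hom_k(S_1,S_2))\cong\Ext^{d+1}_\Lambda(S_1,S_2)=0.
\]
Over an algebra which is finite over a Noetherian central subring, the projective dimension of a finitely generated module is detected by $\Ext$ into simple modules. So $\Lambda$ has a resolution $0\to P_d\to\dots\to P_0$ by finitely generated projective $\Gamma$-modules, and
\[
\HH_d(\Lambda)=\Tor^\Gamma_d(\Lambda,\Lambda)=\Ker(\Lambda\otimes_\Gamma P_d\to\Lambda\otimes_\Gamma P_{d-1}).
\]
Here $R$ acts through the first factor. Each $\Lambda\otimes_\Gamma P_i$ is a direct summand of a finite sum of copies of the reflexive $R$-module $\Lambda$. Therefore the kernel $\HH_d(\Lambda)$ is a reflexive $R$-module.

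The map $\Tr_V$ is $R$-linear by Lemma \ref{lem:formula}. Let $\fp\subset R$ be a prime of height one. A basis of $M_\fp$ gives an isomorphism $\Lambda_\fp\cong\Mat_n(R_\fp)$. Hochschild homology commutes with central localization \cite[Proposition 1.1.17]{Lod}. So (H1) and (H2) show that $\Tr_V$ maps $\HH_d(\Lambda)_\fp$ isomorphically onto $\Omega^d_{R_\fp}$. A reflexive module is the intersection of its localizations at the primes of height one, and hence
\[
T(\Lambda,V)=\bigcap_\fp\Omega^d_{R_\fp}=\omega_R.\qedhere
\]
\end{proof}

\begin{cor}
Suppose that $R$ is Gorenstein and that $\Lambda=\End_R(M)$ is a noncommutative crepant resolution in the sense of \cite{VdB04}. Let $H\to X$ be a proper birational morphism such that $V$ is integral on $H$, for example the universal flattening of $M$. Then every crepant divisor over $X$ appears on $H$, and $\Ht$ is smooth outside its non-crepant prime divisors.
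\end{cor}

\begin{proof}
A noncommutative crepant resolution has global dimension $d$. So the assertion follows from Proposition \ref{prop:NC} and Corollary \ref{cor:crepant}.
\end{proof}

\begin{thebibliography}{dFEI08}

\bibitem[BD21]{BD21} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[BGS95]{BGS95} C.~Bouvier and G.~Gonzalez-Sprinberg, \emph{Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et $G$-d\'esingularisations de vari\'et\'es toriques}, Tohoku Math. J. \textbf{47} (1995).

\bibitem[BKR01]{BKR01} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[CDY]{CDY} E.~Ch\'avez-Mart\'inez, D.~Duarte and T.~Yasuda, \emph{F-blowups and essential divisors for toric varieties}, arXiv:2304.13247.

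\bibitem[CE56]{CE56} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem[CI04]{CI04} A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004).

\bibitem[CKY]{CKY} E.~Ch\'avez-Mart\'inez, Y.~Kaijima and T.~Yasuda, \emph{Exceptional loci of F-blowups and $G$-Hilbert schemes}, arXiv:2604.23591.

\bibitem[CMT07]{CMT07} A.~Craw, D.~Maclagan and R.~R.~Thomas, \emph{Moduli of McKay quiver representations II: Gr\"obner basis techniques}, J. Algebra \textbf{316} (2007).

\bibitem[dFD16]{dFD16} T.~de Fernex and R.~Docampo, \emph{Terminal valuations and the Nash problem}, Invent. Math. \textbf{203} (2016).

\bibitem[dFEI08]{dFEI08} T.~de Fernex, L.~Ein and S.~Ishii, \emph{Divisorial valuations via arcs}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

\bibitem[Fed83]{Fed83} R.~Fedder, \emph{F-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).

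\bibitem[Har98]{Har98} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998).

\bibitem[Har12]{Har12} N.~Hara, \emph{F-blowups of F-regular surface singularities}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[Har15]{Har15} N.~Hara, \emph{Structure of the F-blowups of simple elliptic singularities}, 2015.

\bibitem[HS11]{HS11} N.~Hara and T.~Sawada, \emph{Splitting of Frobenius sandwiches}, RIMS K\^oky\^uroku Bessatsu \textbf{B24} (2011).

\bibitem[HSY13]{HSY13} N.~Hara, T.~Sawada and T.~Yasuda, \emph{F-blowups of normal surface singularities}, Algebra Number Theory \textbf{7} (2013); arXiv:1108.1840.

\bibitem[IK03]{IK03} S.~Ishii and J.~Koll\'ar, \emph{The Nash problem on arc families of singularities}, Duke Math. J. \textbf{120} (2003).

\bibitem[IR96]{IR96} Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $\SL(3,\CC)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

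\bibitem[Kai]{Kai} Y.~Kaijima, \emph{$G$-Hilbert schemes of canonical abelian quotient threefolds}, arXiv:2611.20586.

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[Lip87]{Lip87} J.~Lipman, \emph{Residues and traces of differential forms via Hochschild homology}, Contemp. Math. \textbf{61}, Amer. Math. Soc., 1987.

\bibitem[Lod98]{Lod} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss. \textbf{301}, Springer, 1998.

\bibitem[LY]{LY} C.~Liedtke and T.~Yasuda, \emph{Non-commutative resolutions of linearly reductive quotient singularities}, arXiv:2304.14711.

\bibitem[MS97]{MS97} V.~B.~Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. \textbf{1} (1997).

\bibitem[Muk84]{Muk84} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984).

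\bibitem[Smi97]{Smi97} K.~E.~Smith, \emph{F-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997).

\bibitem[ST12]{ST12} K.~Schwede and K.~Tucker, \emph{A survey of test ideals}, in: Progress in commutative algebra 2, de Gruyter, 2012.

\bibitem[Tak04]{Tak04} S.~Takagi, \emph{An interpretation of multiplier ideals via tight closure}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[TY09]{TY09} Y.~Toda and T.~Yasuda, \emph{Noncommutative resolution, F-blowups and D-modules}, Adv. Math. \textbf{222} (2009).

\bibitem[VdB98]{VdB98} M.~Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998).

\bibitem[VdB04]{VdB04} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Yas12]{Yas12} T.~Yasuda, \emph{Universal flattening of Frobenius}, Amer. J. Math. \textbf{134} (2012).

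\end{thebibliography}

\end{document}
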